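\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\title{Embeddings of tensor products of Demazure crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\lambda+\mu=\lambda'+\mu'$ be two decompositions of a dominant weight. A conjecture of Lam, Postnikov, and Pylyavskyy, recently proved by Speyer, gives a condition for $s_{\lambda'}s_{\mu'}-s_\lambda s_\mu$ to be Schur positive. We study the finer problem in which the first factor is an arbitrary Demazure character. In types A and C, we prove that $\cB_v(\lambda)\otimes\cB(\mu)$ is isomorphic to a union of connected components of $\cB_v(\lambda')\otimes\cB(\mu')$ for every Weyl group element $v$, provided that $\mu'-\mu$ is dominant and $\lambda'-\mu$ is strictly dominant. When $\mu'-\mu$ has no zero coordinate, this condition is also necessary. As applications, we obtain Demazure flags for twists of PBW-graded modules, and embeddings of tensor products involving Kostant--Kumar modules.
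\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a complex simple Lie algebra, with Weyl group $W$, weight lattice $P$, and set of dominant weights $P^+$. We write $V(\lambda)$ for the irreducible module of highest weight $\lambda\in P^+$, and $\chi_\lambda$ for its character. Suppose that $\lambda,\mu,\lambda',\mu'\in P^+$ satisfy $\lambda+\mu=\lambda'+\mu'$. Chari, Fourier, and Sagaki \cite{CFS} conjectured that $V(\lambda)\otimes V(\mu)$ embeds into $V(\lambda')\otimes V(\mu')$ whenever
\begin{align}\label{order}
\min\{\langle\lambda,\alpha^\vee\rangle,\langle\mu,\alpha^\vee\rangle\}\leq\min\{\langle\lambda',\alpha^\vee\rangle,\langle\mu',\alpha^\vee\rangle\}
\end{align}
for all positive roots $\alpha$. In type A, this is an older conjecture of Lam, Postnikov, and Pylyavskyy (see \cite{DP}), who proved important special cases in \cite{LPP}. It was settled in 2026.

\begin{thm}[\cite{Speyer}]\label{speyer}
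If $\fg$ is of type A and \eqref{order} holds for all positive roots, then $\chi_{\lambda'}\chi_{\mu'}-\chi_\lambda\chi_\mu$ is a sum of irreducible characters.
\end{thm}

Le and Nguyen \cite{LN} extended this theorem to skew Schur functions.

Does such an inequality survive if $V(\lambda)$ is replaced by a Demazure module? For $v\in W$, let $\cB_v(\lambda)\subset\cB(\lambda)$ be the Demazure crystal, and $\kappa_{v\lambda}$ its character. We call an element of $\Z[P]$ \emph{key positive} if it is a sum of Demazure characters. By a theorem of Kouno \cite{Kouno}, which extends \cite[Proposition 12]{LLM}, every connected component of $\cB_v(\lambda)\otimes\cB(\mu)$ is a Demazure crystal. In particular, $\kappa_{v\lambda}\chi_\mu$ is key positive. In type A, its coefficients are the refined Littlewood--Richardson coefficients of \cite{HLMvW}. Our problem is to compare these coefficients for $(\lambda,\mu)$ and $(\lambda',\mu')$.

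Condition \eqref{order} is not enough for this, even for $\mathfrak{sl}_3$; see Example \ref{exm1}. The closest earlier result known to us is due to Paten and Woodruff \cite{PW}, who obtained a key positive form of the log-concavity theorem of \cite{LPP} for flagged Schur polynomials by means of Temperley--Lieb immanants. Here we allow an arbitrary Demazure character in the first factor, and we also treat type C.

For $\xi\in P$, we set $\xi_i:=\langle\xi,\alpha_i^\vee\rangle$, and we call $\xi$ \emph{strictly dominant} if $\xi_i>0$ for all $i$. Our main result is as follows.

\begin{thm}\label{main}
Let $\fg$ be of type A or C, and let $\lambda,\mu,\lambda',\mu'\in P^+$ satisfy $\lambda+\mu=\lambda'+\mu'$. Assume that $\mu'-\mu$ is dominant and that $\lambda'-\mu$ is strictly dominant. Then, for every $v\in W$, the difference
\begin{align*}
\kappa_{v\lambda'}\chi_{\mu'}-\kappa_{v\lambda}\chi_\mu
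\end{align*}
is key positive, and $\cB_v(\lambda)\otimes\cB(\mu)$ is isomorphic to a union of connected components of $\cB_v(\lambda')\otimes\cB(\mu')$.
\end{thm}

If $\mu$ and $\mu'$ differ in every coordinate, then this is a complete answer.

\begin{thm}\label{iff}
Let $\fg$ be of type A or C, and let $\lambda,\mu,\lambda',\mu'\in P^+$ satisfy $\lambda+\mu=\lambda'+\mu'$ and $\mu_i\neq\mu'_i$ for all $i$. Then $\kappa_{v\lambda'}\chi_{\mu'}-\kappa_{v\lambda}\chi_\mu$ is key positive for all $v\in W$ if and only if both $\mu'-\mu$ and $\lambda'-\mu$ are strictly dominant.
\end{thm}

Our method also gives a graded statement. Let $\gr_kV(\mu)$ be the $k$-th graded piece of the PBW filtration of $V(\mu)$, which is a module over the Borel subgroup, and set $\chi_\mu(q):=\sum_kq^k\ch\gr_kV(\mu)$. Mathieu \cite{Mathieu} proved that $\C_\lambda\otimes V(\mu)$ has a filtration by Demazure modules for $\lambda\in P^+$. We show that each graded piece has this property if $\lambda$ exceeds $\mu$.

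\begin{thm}\label{flag}
Let $\fg$ be of type A or C, and let $\lambda,\mu\in P^+$.
\begin{enumerate}[(1)]
\item If $\lambda-\mu$ is strictly dominant, then $\C_\lambda\otimes\gr_kV(\mu)$ has a filtration by Demazure modules for every $k\geq0$.
\item Let $\lambda',\mu'\in P^+$ satisfy $\lambda+\mu=\lambda'+\mu'$. If $\mu'-\mu$ is dominant and $\lambda'-\mu'$ is strictly dominant, then $e^{\lambda'}\chi_{\mu'}(q)-e^\lambda\chi_\mu(q)$ is a linear combination of Demazure characters with coefficients in $\Z_{\geq0}[q]$.
\end{enumerate}
\end{thm}

Another consequence concerns the Kostant--Kumar module $K(\lambda,w,\nu)$, that is, the submodule of $V(\lambda)\otimes V(\nu)$ generated by the tensor product of extremal vectors of weights $\lambda$ and $w\nu$. See \cite{Kumar}, and \cite{GRV} for recent work on these modules.

\begin{thm}\label{KK}
Under the assumptions of Theorem \ref{main}, the $\fg$-module $K(\lambda,w,\nu)\otimes V(\mu)$ embeds into $K(\lambda',w,\nu)\otimes V(\mu')$ for all $w\in W$ and $\nu\in P^+$.
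\end{thm}

We do not prove the full conjecture of \cite{CFS}: taking for $v$ the longest element yields only the quadruples covered by Theorem \ref{main}. We also leave open the other types, and the exact criterion when $\mu_i=\mu'_i$ for some $i$.

The proof compares the leading terms of sections along the diagonal of $G/B\times G/B$. Approaching the conjecture through filtrations of this kind, in the language of fusion products, goes back to \cite{CFS} and \cite{Fourier}. Lakshmibai, Mehta, and Parameswaran \cite{LMP} had the idea of extending sections from the diagonal with the help of an anticanonical section vanishing there to high order, and the product of minors in Section \ref{sec_pbw} is modeled on the sections constructed in \cite{LT} and \cite{Thomsen}. We combine these ideas with a positivity property of the PBW filtration, which we deduce from \cite{FFL1,FFL2}. The result is an extension theorem that remains valid after base change to a Bott--Samelson variety, and hence detects individual Demazure characters.

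Section \ref{sec_dem} collects the facts we need about Demazure modules and crystals, and Section \ref{sec_geo} those about positivity in algebraic geometry. Section \ref{sec_pbw} establishes two properties of the PBW filtration. In Section \ref{sec_main}, we state the extension theorem, give examples, and prove Theorems \ref{main} and \ref{iff}. Section \ref{sec_app} contains the proofs of Theorems \ref{flag} and \ref{KK}.

\section{Demazure Modules and Demazure Crystals}\label{sec_dem}

Let $G$ be the simply connected group with Lie algebra $\fg$, of rank $r$. Let $B$ be the Borel subgroup corresponding to the positive roots, and $\fn^-$ the sum of the negative root spaces. We denote the fundamental weights by $\varpi_1,\ldots,\varpi_r$, their sum by $\rho$, and the longest element of $W$ by $w_\circ$. We set $X:=G/B$ and $N:=\dim X$. For $\xi\in P$, let $\C_\xi$ be the one-dimensional $B$-module of weight $\xi$, and let $L_\xi:=G\times_B\C_{-\xi}$. Then $H^0(X,L_\xi)=V(\xi)^*$ for $\xi\in P^+$, and $K_X=L_{-2\rho}$.

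\subsection{Demazure characters}
For $\eta\in P$, let $\nu$ be the dominant weight in $W\eta$. The \emph{Demazure module} $V_\eta$ is the $B$-submodule of $V(\nu)$ generated by a vector of weight $\eta$. The characters $\kappa_\eta:=\ch V_\eta$ form a basis of $\Z[P]$. The Demazure operators are given by
\begin{align*}
D_i(a):=\frac{a-e^{-\alpha_i}s_i(a)}{1-e^{-\alpha_i}}\qquad(a\in\Z[P]),
\end{align*}
and $D_v$ denotes their product along a reduced word for $v\in W$. We have $\kappa_{v\nu}=D_v(e^\nu)$ for $\nu\in P^+$. The operator $D_i$ sends $\kappa_\eta$ to $\kappa_\eta$ or $\kappa_{s_i\eta}$, and it commutes with multiplication by $s_i$-invariant elements. For details, see \cite[Section 3.3]{BK}.

\begin{thm}[{\cite[Theorem 1.2]{Kouno}, the case $w=w_\circ$}]\label{kouno}
For $\lambda,\mu\in P^+$ and $v\in W$, each connected component of $\cB_v(\lambda)\otimes\cB(\mu)$ is isomorphic to a Demazure crystal.
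\end{thm}

This reduces our problem to the case $v=e$.

\begin{lem}\label{reduce}
Let $\lambda,\mu,\lambda',\mu'\in P^+$, and assume that $e^{\lambda'}\chi_{\mu'}-e^\lambda\chi_\mu$ is key positive. Then the conclusions of Theorem \ref{main} hold for every $v\in W$.
\end{lem}

\begin{proof}
Since $\chi_\mu$ and $\chi_{\mu'}$ are $W$-invariant, we have
\begin{align*}
\kappa_{v\lambda'}\chi_{\mu'}-\kappa_{v\lambda}\chi_\mu=D_v(e^{\lambda'}\chi_{\mu'}-e^\lambda\chi_\mu),
\end{align*}
and $D_v$ preserves key positivity. By Theorem \ref{kouno} and the linear independence of the $\kappa_\eta$, the coefficient of $\kappa_\eta$ in $\kappa_{v\lambda}\chi_\mu$ counts the components of $\cB_v(\lambda)\otimes\cB(\mu)$ isomorphic to the crystal of $V_\eta$. The same holds for $(\lambda',\mu')$, so the assertion about crystals follows.
\end{proof}

\subsection{Excellent filtrations}
An \emph{excellent filtration} of a finite dimensional rational $B$-module is a filtration whose successive quotients are of the form $V_\zeta^*$ with $\zeta\in P$.

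\begin{defn}\label{defQ}
For $\eta\in P$, write $-\eta=u\nu$ with $\nu\in P^+$ and $u\in W$ of minimal length. Let $X_u$ be the closure of $BuB/B$ in $X$. We denote by $Q_\eta$ the $B$-module of sections in $H^0(X_u,L_\nu)$ which vanish on $X_u\setminus BuB/B$.
\end{defn}

\begin{thm}[{\cite{vdK1}, \cite[Chapter 3]{vdK2}, \cite{Mathieu}}]\label{excellent}
The following hold.
\begin{enumerate}[(1)]
\item The space $H^i(B,V_\zeta^*\otimes Q_\eta)$ is one-dimensional if $i=0$ and $\zeta=\eta$, and is zero otherwise.
\item A finite dimensional $B$-module $M$ has an excellent filtration if and only if $H^1(B,M\otimes Q_\eta)=0$ for all $\eta\in P$.
\item For $\lambda\in P^+$ and $\zeta\in P$, the module $\C_{-\lambda}\otimes V_\zeta^*$ has an excellent filtration.
\end{enumerate}
\end{thm}

For $\lambda,\mu\in P^+$, let $a_\eta(\lambda,\mu)$ be the coefficient of $\kappa_\eta$ in $e^\lambda\chi_\mu$. By (1) and (3), we have
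\begin{align}\label{coeff}
a_\eta(\lambda,\mu)=\dim\,(\C_{-\lambda}\otimes V(\mu)^*\otimes Q_\eta)^B.
\end{align}
By (1) and (2), if $M'\subset M$ both have excellent filtrations, then so does $M/M'$.

We now rewrite spaces such as the one in \eqref{coeff} in terms of adjoint bundles.

\begin{lem}\label{BS}
For each $\eta\in P$, there exist a smooth projective $G$-variety $Y$, an equivariant morphism $f:Y\to X$, and a nef equivariant line bundle $A$ on $Y$ with the following properties.
\begin{enumerate}[(1)]
\item The line bundle $A\otimes f^*L_\rho$ is big.
\item For every $\lambda\in P$ and every finite dimensional $B$-module $M$, with $\mathcal{M}:=G\times_BM$, there is an isomorphism
\begin{align*}
(\C_{-\lambda}\otimes M\otimes Q_\eta)^B\simeq H^0\bigl(Y,K_Y\otimes A\otimes f^*(L_{\lambda+\rho}\otimes\mathcal{M})\bigr)^G,
\end{align*}
which is natural in $M$.
\end{enumerate}
\end{lem}

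\begin{proof}
Take $u$ and $\nu$ as in Definition \ref{defQ}. Let $Z_u\to X_u$ be a Bott--Samelson resolution, and set $Y:=G\times_BZ_u$. Let $f:Y\to X$ be the projection, $g:Y\to X$ the multiplication map, and $\partial Y$ the reduced divisor complementary to $G\times_B(BuB/B)$. The formula for the canonical bundle of $Z_u$ in \cite[Proposition 2.2.2]{BK} gives
\begin{align*}
K_Y\simeq\cO_Y(-\partial Y)\otimes f^*L_{-\rho}\otimes g^*L_{-\rho}.
\end{align*}
Set $A:=g^*L_{\nu+\rho}$, which is nef. Since $(f,g):Y\to X\times X$ is birational onto its image, (1) holds. We have $K_Y\otimes A\otimes f^*L_\rho\simeq g^*L_\nu(-\partial Y)$. Since $X_u$ is normal, the direct image of this line bundle under $f$ is $G\times_BQ_\eta$. Now (2) follows from the projection formula and the equality $H^0(X,G\times_BM')^G=(M')^B$ for $B$-modules $M'$.
\end{proof}

\section{Basic Facts about Positivity}\label{sec_geo}

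All varieties are over $\C$, and we often write line bundles additively. The material below can be found in \cite{Laz}.

A globally generated vector bundle on a projective variety is nef. Pull-backs, quotient bundles, and extensions of nef vector bundles are nef \cite[Sections 6.1 and 6.2]{Laz}.

\begin{thm}[Kawamata--Viehweg; {\cite[Section 9.1.C]{Laz}}]\label{KV}
Let $Z$ be a smooth projective variety, and $D$ a nef and big $\mathbb{Q}$-divisor whose fractional part has simple normal crossing support. Then $H^i(Z,K_Z+\lceil D\rceil)=0$ for $i>0$.
\end{thm}

Let $H$ be an effective divisor on a smooth variety $E$. The pair $(E,H)$ is \emph{log canonical} if, for every proper birational morphism $\phi:E'\to E$ with $E'$ smooth, all the coefficients of $K_{E'/E}-\phi^*H$ are at least $-1$. In this case, since $K_{E'/E}\geq0$, we have
\begin{align}\label{klt}
\lfloor(1-\varepsilon)\phi^*H\rfloor\leq K_{E'/E}\qquad(0<\varepsilon<1).
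\end{align}

\begin{thm}[Semicontinuity; {\cite[Section 9.5.D]{Laz}}]\label{semicont}
Let $h_t$, $t\in\C$, be an algebraic family of nonzero polynomials on $\C^N$. If $(\C^N,\operatorname{div}h_0)$ is log canonical near the origin, then so is $(\C^N,\operatorname{div}h_t)$ for general $t$.
\end{thm}

\section{The PBW Filtration}\label{sec_pbw}

\subsection{Definitions}
Let $\mu\in P^+$, and let $v_\mu$ be a highest weight vector of $V(\mu)$. Denote by $U_k(\fn^-)$ the span of products of at most $k$ elements of $\fn^-$, with $U_{-1}(\fn^-)=0$. The subspaces $U_k(\fn^-)v_\mu$ are $B$-stable. They form the \emph{PBW filtration}, and we set
\begin{align*}
\gr_kV(\mu):=U_k(\fn^-)v_\mu/U_{k-1}(\fn^-)v_\mu.
\end{align*}
Let $F^k_\mu\subset V(\mu)^*$ be the annihilator of $U_{k-1}(\fn^-)v_\mu$, so that $F^k_\mu/F^{k+1}_\mu$ is dual to $\gr_kV(\mu)$.

In the chart $\fn^-\ni y\mapsto\exp(y)B$, a section $\varphi\in V(\mu)^*$ of $L_\mu$ is the polynomial $\varphi(\exp(y)v_\mu)$. Hence $F^k_\mu$ consists of the sections vanishing to order at least $k$ at the base point. We call the lowest nonzero homogeneous part of this polynomial the \emph{leading term} of $\varphi$. We set
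\begin{align*}
\cF^k_\mu:=G\times_BF^k_\mu,\qquad\cG^k_\mu:=\cF^k_\mu/\cF^{k+1}_\mu.
\end{align*}
The fiber of $\cF^k_\mu$ at $x\in X$ is the space of sections of $L_\mu$ vanishing to order at least $k$ at $x$. Taking the terms of degree $k$ identifies $\cG^k_\mu$ with a subbundle of $S^k\Omega_X\otimes L_\mu$. For $\gamma\in P^+$, the bundle $L_\gamma$ is globally generated, and therefore
\begin{align}\label{incl}
L_\gamma\otimes\cG^k_\mu\subset\cG^k_{\mu+\gamma}\subset S^k\Omega_X\otimes L_{\mu+\gamma}.
\end{align}

For the rest of the paper, $G$ is either $SL_{r+1}$ or $Sp_{2r}$. We regard $G$ as a subgroup of $SL_m$, with $m=r+1$ or $m=2r$, respectively. The symplectic form is antidiagonal, and $B$ is upper triangular. An element $y\in\fn^-$ is a strictly lower triangular matrix $(y_{ji})_{i<j}$, which in type C satisfies $y_{ji}=\pm y_{m+1-i,m+1-j}$. In both types, the $N$ entries $y_{ji}$ with $i<j$ and $i+j\leq2r+1$ are coordinates on $\fn^-$.

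Let $1\leq l\leq r$, and write $[l]:=\{1,\ldots,l\}$. For an $l$-element subset $J\subset[m]$, let $p_J\in V(\varpi_l)^*$ be the minor with rows $J$ and columns $[l]$. Then
\begin{align}\label{minor}
p_J(\exp y)=\pm\det(y_{ji})_{j\in J\setminus[l],\ i\in[l]\setminus J}+(\text{terms of higher degree}).
\end{align}

\subsection{Nefness}
We use the following theorem of Feigin, Fourier, and Littelmann.

\begin{thm}[\cite{FFL1,FFL2}]\label{FFL}
For $\mu,\nu\in P^+$, the embedding $V(\mu+\nu)\to V(\mu)\otimes V(\nu)$ induces an injection $\gr V(\mu+\nu)\to\gr V(\mu)\otimes\gr V(\nu)$.
\end{thm}

\begin{prop}\label{nef}
For all $\mu\in P^+$ and $k\geq0$, the bundle $\cF^k_\mu\otimes L_\mu$ is nef.
\end{prop}

\begin{proof}
This bundle is an iterated extension of the bundles $\cG^j_\mu\otimes L_\mu$ with $j\geq k$, so it suffices to show that these are globally generated. By the dual of Theorem \ref{FFL}, the multiplication map $\bigoplus_a\cG^a_\mu\otimes\cG^{j-a}_\nu\to\cG^j_{\mu+\nu}$ is surjective. Hence we may assume that $\mu=\varpi_l$.

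Let $S\subset\cO_X^{\oplus m}$ be the tautological subbundle of rank $l$, and $R$ the quotient bundle, so that $L_{\varpi_l}=\det R$. The bundle $\bigwedge^l(\cO_X^{\oplus m})^*$ has a filtration with quotients $\bigwedge^{l-j}S^*\otimes\bigwedge^jR^*$. By \eqref{minor}, we obtain equivariant maps
\begin{align*}
\psi_j:\textstyle\bigwedge^{l-j}S^*\otimes\bigwedge^jR^*\longrightarrow\cG^j_{\varpi_l}.
\end{align*}
After tensoring with $\det R$, the source becomes $\bigwedge^{l-j}S^*\otimes\bigwedge^{m-l-j}R$, which is globally generated. It remains to show that $\psi:=\bigoplus_j\psi_j$ is surjective, that is, that its rank at the base point is $\dim V(\varpi_l)$.

In type A, this holds because the minors in \eqref{minor} are linearly independent.

In type C, write $\C^{2r}=S_0\oplus V_0\oplus S_1$, where $S_0$ and $S_1$ are spanned by the first and the last $l$ standard basis vectors $e_i$, and $V_0$ by the others. The block of $y\in\fn^-$ mapping $S_0$ to $V_0\oplus S_1$ is a pair $(a,c)$. Here $a:S_0\to V_0$ is arbitrary, and $c:S_0\to S_1$ is any map whose graph is Lagrangian in $S_0\oplus S_1$. The map $\psi$ sends an $l$-form $\varphi$ to the polynomial
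\begin{align*}
(a,c)\longmapsto\varphi(e_1+ae_1+ce_1,\ldots,e_l+ae_l+ce_l).
\end{align*}
Write $\varphi=\sum_I\beta_I\wedge\varphi_I$, where $\beta_I$ runs over the monomial basis of $\bigwedge V_0^*$ and $\varphi_I\in\bigwedge^{l-|I|}(S_0\oplus S_1)^*$. The minors of $a$ are linearly independent. Thus $\psi(\varphi)=0$ if and only if each $\varphi_I$ restricts to zero on all the Lagrangian graphs, or, by density, on all isotropic subspaces of $S_0\oplus S_1$. The isotropic $d$-planes span the $d$-th fundamental representation of $Sp_{2l}$, which has codimension $\binom{2l}{d-2}$ in $\bigwedge^d(S_0\oplus S_1)$. Therefore
\begin{align*}
\dim\ker\psi=\sum_d\binom{2r-2l}{l-d}\binom{2l}{d-2}=\binom{2r}{l-2},
\end{align*}
and the rank of $\psi$ is $\binom{2r}{l}-\binom{2r}{l-2}=\dim V(\varpi_l)$.
\end{proof}

\subsection{A section with a mildly singular leading term}
We denote by $\mathbb{P}(\fn^-)$ the space of lines in $\fn^-$, and set $\theta:=(2r-1)\rho$.

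\begin{prop}\label{section}
There is a homogeneous polynomial $h$ of degree $N$ on $\fn^-$ such that
\begin{enumerate}[(1)]
\item the pair $(\mathbb{P}(\fn^-),\operatorname{div}h)$ is log canonical;
\item $h^r$ is the leading term of a section of $L_\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
For $3\leq s\leq2r+1$, we set
\begin{align*}
I_s:=\{i\mid1\leq i<s-i\leq m\},\qquad J_s:=\{s-i\mid i\in I_s\},
\end{align*}
and $d_s:=\det(y_{ji})_{j\in J_s,\ i\in I_s}$. Let $h:=\prod_sd_s$.

(1) Give $y_{ji}$ the weight $(j-i)^2$. This is compatible with the relations among the entries in type C. The term of $d_s$ corresponding to a bijection $\pi:I_s\to J_s$ has weight $\sum_i(\pi(i)-i)^2$. By the rearrangement inequality, this is maximal only for $\pi(i)=s-i$. Hence the part of $h$ of maximal weight is, up to sign, the product $h_0$ of all the $N$ coordinates. In particular, $\deg h=N$.

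Rescaling the coordinates according to their weights gives a family $h_t$ specializing to $\pm h_0$, in which $h_t$ is obtained from $h$ by a linear change of variables and a scalar for $t\neq0$. By Theorem \ref{semicont}, the pair $(\fn^-,\operatorname{div}h)$ is log canonical near the origin, and hence everywhere by homogeneity. Since $\fn^-\setminus\{0\}\to\mathbb{P}(\fn^-)$ is a locally trivial $\C^*$-bundle, (1) follows.

(2) By \eqref{minor}, the polynomial $d_s$ is the leading term of a section of $L_{\varpi_l}$ whenever $l\leq r$ and $\max I_s\leq l<\min J_s$. For $s=2k+1$ with $1\leq k\leq r$, we take $l=k$. For $s=2k$ with $2\leq k\leq r$, we may take either $l=k-1$ or $l=k$. Fix $j\in[r]$, and choose $l=k-1$ for $k\leq j$ and $l=k$ for $k>j$. Multiplying these sections, we see that $h$ is the leading term of a section of $L_{2\rho-\varpi_j}$. The product over all $j\in[r]$ is the required section.
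\end{proof}

\section{Comparison of Tensor Products}\label{sec_main}

We shall deduce Theorem \ref{main} from the following extension theorem.

\begin{thm}\label{ext}
Let $Y$ be a smooth projective variety, $f:Y\to X$ a morphism, and $A$ a nef line bundle on $Y$ such that $A\otimes f^*L_\rho$ is big. Let $\mu,\gamma\in P^+$ and $\xi\in\mu+2\rho+P^+$, and set $\mathcal{K}:=K_Y\otimes A\otimes f^*L_\xi$. Then, for every $k\geq0$, the image of
\begin{align*}
H^0(Y,\mathcal{K}\otimes f^*\cF^k_{\mu+\gamma})\longrightarrow H^0(Y,\mathcal{K}\otimes f^*\cG^k_{\mu+\gamma})
\end{align*}
contains the subspace $H^0(Y,\mathcal{K}\otimes f^*(L_\gamma\otimes\cG^k_\mu))$ given by \eqref{incl}.
\end{thm}

In the opposite direction, we have a necessary condition, whose proof works in every type.

\begin{prop}\label{nec}
Let $\lambda,\mu,\lambda',\mu'\in P^+$ satisfy $\lambda+\mu=\lambda'+\mu'$, and assume that $e^{\lambda'}\chi_{\mu'}-e^\lambda\chi_\mu$ is key positive. Then $\mu'_i\geq\mu_i$ for all $i$, and $\lambda'_i>\mu_i$ for all $i$ such that $\mu'_i>\mu_i$.
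\end{prop}

We first illustrate the role of strict dominance.

\subsection{Examples}
Let $\fg=\mathfrak{sl}_3$. We represent weights by triples of integers, and write $x^{abc}$ for $x_1^ax_2^bx_3^c$. In both examples, we take $\mu=\varpi_2=(1,1,0)$ and $\mu'=\rho=(2,1,0)$, so that $\lambda=\lambda'+\varpi_1$ and
\begin{align*}
e^{\lambda'}\chi_{\mu'}-e^\lambda\chi_\mu=x^{\lambda'}(x^{120}+x^{111}+x^{021}+x^{102}+x^{012}).
\end{align*}

\begin{exm}\label{exm1}
Let $\lambda'=(2,1,0)$. Then $\lambda'-\mu=\varpi_1$ is dominant but not strictly dominant. The difference is
\begin{align*}
x^{330}+x^{321}+x^{231}+x^{312}+x^{222}=\kappa_{330}+\kappa_{231}+\kappa_{312}+\kappa_{222}-\kappa_{321},
\end{align*}
which is not key positive. Note that \eqref{order} holds, and so do the conditions in the conclusion of Proposition \ref{nec}.
\end{exm}

\begin{exm}
Let $\lambda'=(3,2,0)$. Then $\lambda'-\mu=\rho$, so Theorem \ref{main} applies. The difference is
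\begin{align*}
x^{440}+x^{431}+x^{341}+x^{422}+x^{332}=\kappa_{440}+\kappa_{341}+\kappa_{422}+\kappa_{332}.
\end{align*}
\end{exm}

\subsection{Proof of Theorem \ref{ext}}

We may assume that $\cG^k_\mu\neq0$. Let $Z$ be the blow-up of $Y\times X$ along the graph of $f$, with exceptional divisor $E$ and projections $\pi_1:Z\to Y$ and $\pi_2:Z\to X$. The conormal bundle of the graph is $f^*\Omega_X$. Let $Y'\subset Y$ be an open set over which the pull-back of the $B$-torsor $G\to X$ is trivial; such sets cover $Y$. Over $Y'$, the variety $Z$ is the product of $Y'$ with the blow-up of $X$ at the base point, and $E$ is $Y'\times\mathbb{P}(\fn^-)$.

For rational weights $\alpha,\beta$ and a rational number $j$, we use the notation
\begin{align*}
(\alpha,\beta,j):=\pi_1^*f^*L_\alpha+\pi_2^*L_\beta-jE.
\end{align*}
For $\nu\in P^+$ and $j\in\Z_{\geq0}$, the direct image of $(0,\nu,j)$ under $\pi_1$ is $f^*\cF^j_\nu$. The direct image of its restriction to $E$ is $f^*(S^j\Omega_X\otimes L_\nu)$, and restricting to $E$ corresponds to taking the terms of degree $j$. Define the ideal sheaf $\mathfrak{b}(\nu,j)\subset\cO_Z$ by requiring that the evaluation map be a surjection
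\begin{align}\label{eval}
\pi_1^*f^*\cF^j_\nu\longrightarrow\mathfrak{b}(\nu,j)\otimes(0,\nu,j).
\end{align}

\smallskip
\noindent\emph{Step 1: a resolution.}
We set $\mathfrak{b}_1:=\mathfrak{b}(\mu,k)$ and $\mathfrak{b}_2:=\mathfrak{b}(\theta,rN)$. Neither ideal vanishes identically on $E$, because $\cG^k_\mu\neq0$ and, by Proposition \ref{section}, $\cG^{rN}_\theta\neq0$. Take a projective birational morphism $\phi:Z'\to Z$ with $Z'$ smooth such that $\mathfrak{b}_i\cO_{Z'}=\cO_{Z'}(-C_i)$ for $i=1,2$, and such that $C_1+C_2+E'$ has simple normal crossing support, where $E'$ is the strict transform of $E$. The divisor $E'$ is not a component of $C_1$ or $C_2$.

By \eqref{eval}, the line bundle $\phi^*(\mu,\mu,k)-C_1$ is a quotient of a pull-back of $\cF^k_\mu\otimes L_\mu$. Hence it is nef by Proposition \ref{nef}. In the same way, $\phi^*(\theta,\theta,rN)-C_2$ is nef. Since $L_\rho$ is very ample, we have $\mathfrak{b}(\rho,1)=\cO_Z$, so $(\rho,\rho,1)$ is nef as well.

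\smallskip
\noindent\emph{Step 2: vanishing.}
We set
\begin{align*}
M:=\pi_1^*A+(\xi,\ \mu+\gamma+2\rho,\ k+N).
\end{align*}
Since $K_Z=\pi_1^*K_Y+\pi_2^*K_X+(N-1)E$, we have
\begin{align}\label{adj}
K_Z+E+M=\pi_1^*\mathcal{K}+(0,\mu+\gamma,k).
\end{align}
Choose a rational number $0<\varepsilon<1$ so small that
\begin{align*}
c:=(1-\varepsilon)(2-1/r)+\varepsilon N<2,
\end{align*}
and set $t:=(1-\varepsilon)/r$. Then $t\theta+\varepsilon N\rho=c\rho$ and $trN+\varepsilon N=N$. It follows that
\begin{align*}
\phi^*M-C_1-tC_2={}&\bigl(\phi^*(\mu,\mu,k)-C_1\bigr)+t\bigl(\phi^*(\theta,\theta,rN)-C_2\bigr)+\varepsilon N\phi^*(\rho,\rho,1)\\
&+\phi^*\bigl(\pi_1^*A+(\xi-\mu-c\rho,\ \gamma+(2-c)\rho,\ 0)\bigr).
\end{align*}
The first three terms are nef by Step 1. The rational weights $\xi-\mu-c\rho$ and $\gamma+(2-c)\rho$ are strictly dominant. Thus $L_{\gamma+(2-c)\rho}$ is ample, and $A+f^*L_{\xi-\mu-c\rho}$ is the sum of a nef class and a positive multiple of the nef and big class $A+f^*L_\rho$. So the last term is the pull-back of a nef and big class on $Y\times X$ under a birational morphism. Therefore $\phi^*M-C_1-tC_2$ is nef and big.

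Set $M':=\phi^*M-C_1-\lfloor tC_2\rfloor$. Theorem \ref{KV} gives $H^1(Z',K_{Z'}+M')=0$. Hence the restriction map
\begin{align}\label{surj}
H^0(Z',K_{Z'}+E'+M')\longrightarrow H^0(E',K_{E'}+M'|_{E'})
\end{align}
is surjective.

\smallskip
\noindent\emph{Step 3: an inequality on $E'$.}
Over an open set $Y'$ as above, let $H:=Y'\times\operatorname{div}h\subset E$. By Proposition \ref{section}(2), the ideal $\mathfrak{b}_2\cO_E$ contains $\cO_E(-rH)$, so that $tC_2|_{E'}\leq(1-\varepsilon)(\phi|_{E'})^*H$ over $Y'$. By Proposition \ref{section}(1), the pair $(E,H)$ is log canonical over $Y'$. Applying \eqref{klt} over each $Y'$, we obtain
\begin{align}\label{ineq}
\lfloor tC_2\rfloor|_{E'}\leq\lfloor tC_2|_{E'}\rfloor\leq K_{E'/E}.
\end{align}

\smallskip
\noindent\emph{Step 4: extension.}
Let $\sigma\in H^0(Y,\mathcal{K}\otimes f^*(L_\gamma\otimes\cG^k_\mu))$. By \eqref{adj}, we may regard $\sigma$ as a section of $K_E+M|_E$. Since $\pi_2=f\circ\pi_1$ on $E$ and $\sigma$ takes values in a twist of $\cG^k_\mu$, this section lies locally in the ideal $\mathfrak{b}_1\cO_E$. Its pull-back, as a twisted top form, is thus a section of $K_{E'}+\phi^*M|_{E'}$ which vanishes along the divisor $K_{E'/E}+C_1|_{E'}$. By \eqref{ineq}, it belongs to the target of \eqref{surj}, and so it extends to a section of $K_{Z'}+E'+\phi^*M$.

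The morphism $\phi$ is an isomorphism over the complement of a subset of codimension at least two in the smooth variety $Z$. Hence the extended section descends to a section of $K_Z+E+M$ whose restriction to $E$ is $\sigma$. By \eqref{adj}, this is an element of $H^0(Y,\mathcal{K}\otimes f^*\cF^k_{\mu+\gamma})$ mapping to $\sigma$. \qed

\subsection{Proofs of Theorems \ref{main} and \ref{iff}}

For $\lambda,\eta\in P$ and a $B$-module $M$, we set
\begin{align*}
\Gamma_\eta(\lambda,M):=(\C_{-\lambda}\otimes M\otimes Q_\eta)^B.
\end{align*}
This functor is left exact in $M$. For $\mu,\gamma\in P^+$, the inclusion \eqref{incl} corresponds to an injection of $B$-modules
\begin{align}\label{inclB}
\C_{-\gamma}\otimes F^k_\mu/F^{k+1}_\mu\longrightarrow F^k_{\mu+\gamma}/F^{k+1}_{\mu+\gamma}.
\end{align}

\begin{lem}\label{lift}
Let $\lambda',\mu,\gamma\in P^+$, and assume that $\lambda'-\mu$ is strictly dominant. Then, for all $\eta\in P$ and $k\geq0$, the image of
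\begin{align*}
\Gamma_\eta(\lambda',F^k_{\mu+\gamma})\longrightarrow\Gamma_\eta(\lambda',F^k_{\mu+\gamma}/F^{k+1}_{\mu+\gamma})
\end{align*}
contains $\Gamma_\eta(\lambda'+\gamma,F^k_\mu/F^{k+1}_\mu)$.
\end{lem}

\begin{proof}
Take $Y$, $f$, and $A$ as in Lemma \ref{BS}, and set $\xi:=\lambda'+\rho$. Then $\xi\in\mu+2\rho+P^+$, so Theorem \ref{ext} applies. The spaces in that theorem are finite dimensional $G$-modules, and the maps are equivariant. Since taking $G$-invariants is exact, the assertion follows from Lemma \ref{BS}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $\gamma:=\mu'-\mu=\lambda-\lambda'$, and let $\eta\in P$. By \eqref{coeff}, left exactness, and Lemma \ref{lift}, we have
\begin{align*}
a_\eta(\lambda,\mu)&=\dim\Gamma_\eta(\lambda,F^0_\mu)\leq\sum_{k\geq0}\dim\Gamma_\eta(\lambda,F^k_\mu/F^{k+1}_\mu)\\
&\leq\sum_{k\geq0}\bigl(\dim\Gamma_\eta(\lambda',F^k_{\mu'})-\dim\Gamma_\eta(\lambda',F^{k+1}_{\mu'})\bigr)=a_\eta(\lambda',\mu').
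\end{align*}
Thus $e^{\lambda'}\chi_{\mu'}-e^\lambda\chi_\mu$ is key positive, and Lemma \ref{reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nec}]
Set $\tau:=\lambda+\mu$ and $\Delta:=e^{\lambda'}\chi_{\mu'}-e^\lambda\chi_\mu$, and fix $i$. The coefficient of $e^{\tau-k\alpha_i}$ in $e^\lambda\chi_\mu$ is $1$ for $0\leq k\leq\mu_i$, and $0$ otherwise. The analogous statement holds for $(\lambda',\mu')$. Since $\Delta$ has nonnegative coefficients, we get $\mu'_i\geq\mu_i$. Moreover, $e^{\tau-k\alpha_i}$ occurs in $\Delta$ if and only if $\mu_i<k\leq\mu'_i$.

Assume that $\lambda'_i\leq\mu_i<\mu'_i$, and set $\zeta:=\tau-\mu'_i\alpha_i$. Then $e^\zeta$ occurs in $\Delta$, and $\zeta_i=\lambda'_i-\mu'_i<0$. A Demazure module is a $B$-submodule of a finite dimensional $G$-module. By the representation theory of $\mathfrak{sl}_2$, if it has the weight $\zeta$, then it also has the weight $s_i\zeta=\tau-\lambda'_i\alpha_i$. Hence $e^{\tau-\lambda'_i\alpha_i}$ occurs in $\Delta$, which contradicts $\lambda'_i\leq\mu_i$.
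\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
The condition is sufficient by Theorem \ref{main}. For necessity, take $v=e$ and apply Proposition \ref{nec}.
\end{proof}

\begin{rem}
The restriction to types A and C enters only through Propositions \ref{nef} and \ref{section}.
\end{rem}

\section{Some Applications}\label{sec_app}

\subsection{Demazure flags for PBW-graded modules}

\begin{proof}[Proof of Theorem \ref{flag}]
(1) Fix $\eta\in P$, and set $M^k:=\C_{-\lambda}\otimes F^k_\mu$. By Lemma \ref{lift} with $\gamma=0$, the map
\begin{align*}
(M^k\otimes Q_\eta)^B\longrightarrow((M^k/M^{k+1})\otimes Q_\eta)^B
\end{align*}
is surjective. Hence $H^1(B,M^{k+1}\otimes Q_\eta)$ injects into $H^1(B,M^k\otimes Q_\eta)$. The latter space vanishes for $k=0$ by Theorem \ref{excellent}, and so it vanishes for all $k$. By Theorem \ref{excellent}(2), each $M^k$ has an excellent filtration, and therefore so does $M^k/M^{k+1}$. Its dual is $\C_\lambda\otimes\gr_kV(\mu)$.

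(2) Both $\lambda'-\mu'$ and $\lambda-\mu=(\lambda'-\mu')+2(\mu'-\mu)$ are strictly dominant. By (1), the injection
\begin{align*}
\C_{-\lambda}\otimes F^k_\mu/F^{k+1}_\mu\longrightarrow\C_{-\lambda'}\otimes F^k_{\mu'}/F^{k+1}_{\mu'}
\end{align*}
obtained from \eqref{inclB} is a map between modules with excellent filtrations. Hence its cokernel has an excellent filtration. The character of the dual of this cokernel is the coefficient of $q^k$ in $e^{\lambda'}\chi_{\mu'}(q)-e^\lambda\chi_\mu(q)$.
\end{proof}

\subsection{Kostant--Kumar modules}

By \cite{Kumar}, the character of a Kostant--Kumar module is given by
\begin{align*}
\ch K(\lambda,w,\nu)=D_{w_\circ}(e^\lambda D_w(e^\nu)).
\end{align*}

\begin{proof}[Proof of Theorem \ref{KK}]
For $a,b\in\Z[P]$, the elements $D_i(a)$ and $D_i(b)$ are $s_i$-invariant, so
\begin{align*}
D_i(aD_i(b))=D_i(a)D_i(b)=D_i(bD_i(a)).
\end{align*}
Since $D_{w_\circ}D_i=D_{w_\circ}$, it follows that $D_{w_\circ}(aD_w(b))=D_{w_\circ}(bD_{w^{-1}}(a))$. With $\Delta:=e^{\lambda'}\chi_{\mu'}-e^\lambda\chi_\mu$, we obtain
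\begin{align*}
\ch K(\lambda',w,\nu)\,\chi_{\mu'}-\ch K(\lambda,w,\nu)\,\chi_\mu=D_{w_\circ}(\Delta\,D_w(e^\nu))=D_{w_\circ}(e^\nu D_{w^{-1}}(\Delta)).
\end{align*}
The element $D_{w^{-1}}(\Delta)$ is key positive by Theorem \ref{main}, and multiplication by $e^\nu$ preserves key positivity by Theorem \ref{excellent}(3). Finally, $D_{w_\circ}$ sends every Demazure character to an irreducible character. Hence the left-hand side is the character of a $\fg$-module, and the embedding exists by complete reducibility.
\end{proof}

\end{document}
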